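\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newcommand{\cT}{\mathcal T}
\newcommand{\cX}{\mathcal X}
\newcommand{\R}{\mathbb R}
\newcommand{\x}{\times}
\newcommand{\Hess}{\operatorname{Hess}}
\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\Div}{\operatorname{div}}
\newcommand{\Area}{\operatorname{Area}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\numberwithin{equation}{section}

\title[Einstein metrics on connected sums of $S^2\x S^2$]{A short construction of Einstein metrics on connected sums of $S^2\x S^2$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short, self-contained proof of the recent theorem that every connected sum of copies of $S^2\x S^2$ carries a positive Einstein metric. Starting from a branched cover of the round four-sphere, we lower the cone angle along the branch torus to $2\pi$. Since the angle never drops below $2\pi$, the singularity enters the equations only as a bounded coefficient, and compactness reduces to an elementary bound for the conformal factor of a surface.
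\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

A basic question in Riemannian geometry asks which closed manifolds carry an \emph{Einstein metric}, that is, a solution of $\Ric_g=\lambda g$ with $\lambda$ constant \cite{Bes87}. Dimension four is the first in which this equation does not force constant curvature. For $\lambda>0$, the known simply connected examples were until recently confined to $S^4$, $S^2\x S^2$ and $\mathbb{CP}^2\#k\overline{\mathbb{CP}^2}$ with $0\le k\le 8$, the nonhomogeneous ones coming from \cite{Pag78,TY87,Tia90,CLW08}.

In October 2026, Ozuch \cite{Ozu26}, Li--Sun \cite{LS26}, Broder--Lafuente \cite{BL26} and Chu--Stern \cite{CS26} independently proved the following.

\begin{thm}\label{thm:main}
For every $n\geq1$, the manifold $\#n(S^2\x S^2)$ admits a smooth metric with $\Ric_g=3g$.
\end{thm}

Each of these proofs has a large analytic component. Ozuch varies the cone angle along a torus, using weighted spaces, a Schl\"afli formula to prevent collapse, and an analysis of ALE bubbles. Broder--Lafuente treat a similar deformation with the $b$-calculus and a mod $2$ degree. Li--Sun, who reach many more manifolds, combine gluing with a virtual count. Chu--Stern obtain a weak solution by min-max and then develop its regularity theory.

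Here we prove Theorem \ref{thm:main} by a continuity argument which needs only classical tools: the implicit function theorem, the Gauss--Bonnet formula, and linear elliptic theory as in \cite{GT01}.

\subsection{The shape of the metrics}
As in \cite{Ozu26,BL26,CS26}, we look for metrics
\begin{equation}\label{eq:g}
g=h+f_1^2d\theta_1^2+f_2^2d\theta_2^2
\end{equation}
over a regular $(2n+2)$-gon $(\Sigma,h)$, with $f_1$ and $f_2$ vanishing on alternate edges. Conformally, $\Sigma$ is the unit disk $\{|z|\le 1\}$. We allow $h$ a cone point of angle $2\pi(1+a)$ at $z=0$. For $a=n$ there is an explicit Einstein metric of this kind, namely an $(n+1)$-fold branched cover of the round $S^4$. The goal is to reach $a=0$.

\subsection{Two simplifications}
First, we stay on $\#n(S^2\x S^2)$ throughout, so that $a\geq0$. The parameter then appears in the equations only through the bounded function $|z|^{2a}$. Solutions are the fixed points of a compact map on a space of $C^1$ and $C^0$ functions, and no Fredholm theory for conic operators is required.

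Second, compactness is proved on the surface $\Sigma$, with no volume lower bound and no limits of four-manifolds. Write $\rho=f_1f_2$ and $\bar\rho=\rho/\max\rho$. The Gauss curvature of $h$ is at most $1$, and from this we derive
$$\int_\Sigma|d\bar\rho|^2\le4\pi(n+1)\qquad\text{and}\qquad\int_\Sigma\frac{\chi^2}{\bar\rho}\,dA_h\le\int_\Sigma|d\chi|^2$$
for all $\chi$ supported in the interior. The first inequality makes $\bar\rho$ uniformly small near $\partial\Sigma$. The second then forbids the area of $h$ to concentrate anywhere. Edges, vertices and the cone point are handled at the same time.

\subsection{Relation to earlier work}
The closest proof is that of Ozuch, and the outline here is his \cite[\S1.4]{Ozu26}. It consists of continuation in the cone angle along a principal orbit, recovery of the Einstein equation from a reduced system, and openness from an integral identity and a Lichnerowicz--Obata inequality. He also uses the concavity of $\sqrt\rho$, an area--volume inequality, and the conformal factor of the reflected surface. The bound on the Gauss curvature appears in \cite[\S2]{BL26} and \cite[\S10.4]{CS26}. The branched cover of $S^4$ appears in \cite{BL26} and \cite[\S4.2]{CS26}, and the six-dimensional lift used below comes from \cite[\S5.3]{CS26}. Our contribution lies in the two simplifications above, and we claim no priority for the individual identities. Whatever we borrow from these papers is proved again below.

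\subsection{Organization}
In \S\ref{sect:toric} we describe the manifold and the reduced equations, which \S\ref{sect:setup} turns into a fixed point problem. In \S\ref{sect:reg} we show that fixed points are Einstein metrics. Openness is proved in \S\ref{sect:open}, the a priori estimates in \S\ref{sect:est}, and closedness in \S\ref{sect:closed}.

\section{Toric metrics over a regular polygon}\label{sect:toric}

\subsection{The polygon and its lifts}
Fix $n\ge1$. Identify the lune $\{x_1,x_2\geq0\}$ in the unit sphere $S^2\subset\R^3$ conformally with the closed unit disk, sending its midpoint to $0$ and its corners to $\pm1$. Let $\Sigma=\{|z|\le1\}$, and let $F(z)=z^{n+1}$, viewed as a map from $\Sigma$ to the lune. Pulling back by $F$ near the boundary makes $\Sigma$ a surface with corners, whose vertices are the roots $z_j$ of $z^{2n+2}=1$. The function $z$ is smooth on $\Sigma$, and $|z-z_j|$ is comparable to the square of the distance to $z_j$. Put
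$$\varphi_i=x_i\circ F,\qquad \Gamma_i=\{\varphi_i=0\}\qquad(i=1,2).$$
The edges of $\Sigma$ belong alternately to $\Gamma_1$ and $\Gamma_2$.

The maps $z\mapsto\bar z$ and $z\mapsto e^{i\pi/(n+1)}z$ generate a dihedral group, and each exchanges $\varphi_1$ with $\varphi_2$. Call a function \emph{symmetric} if both maps preserve it, and \emph{antisymmetric} if both reverse its sign. Antisymmetric functions vanish at the vertices.

Choose a smooth, dihedrally invariant, conformal metric $h_0$ on $\Sigma$ which equals $F^*g_{S^2}$ near $\partial\Sigma$ and $|dz|^2$ near $0$. Let $K_0$ be its curvature and $\delta=\dist_{h_0}(\cdot,\partial\Sigma)$. Then $F^*g_{S^2}=e^{2u_0}h_0$, where $u_0-n\log|z|$ is smooth.

For $m=0,1,2$, form a closed manifold from $\Sigma\x S^m\x S^m$ by collapsing the $i$-th sphere over $\Gamma_i$, and give it the metric $h_0+\varphi_1^2g_{S^m}+\varphi_2^2g_{S^m}$. This is smooth: near $\partial\Sigma$, the map $(z,\omega_1,\omega_2)\mapsto(\varphi_1\omega_1,\varphi_2\omega_2,x_3\circ F)$ identifies it locally with the round $S^{2m+2}$. We name the three manifolds
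$$S\quad(m=0),\qquad M\quad(m=1),\qquad P\quad(m=2),$$
and write $g_0$ for the metric on $M$. The closed surface $S$ consists of four copies of $\Sigma$, reflected across the edges. The dihedral group acts isometrically on all three manifolds.

\begin{lem}\label{lem:top}
$M$ is diffeomorphic to $\#n(S^2\x S^2)$.
\end{lem}
\begin{proof}
This is a special case of \cite{OR70}. Over a square, the construction gives $S^2\x S^2$. A corner of the polygon lifts to a $4$-ball. A $(2n+2)$-gon is obtained by cutting a corner off a $2n$-gon and off a square, and gluing along the cuts. This lifts to a connected sum, so the claim follows by induction.
\end{proof}

We identify a function on $\Sigma$ with its lifts to $S$, $M$ and $P$. The lift to $S$ is the extension by even reflection. If one lift is of class $C^{k,\gamma}$, $0<\gamma<1$, then all are. Locally, this is the standard fact that a function $f(x,y)$, even in $x$, is $C^{k,\gamma}$ exactly when $f(|X|,y)$ is, for $X\in\R^{m+1}$. (For the nontrivial direction, subtract the Taylor polynomial at the nearest point of the axis, which contains only even powers of $x$, and rescale.)

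Set $\psi_0=\log(\varphi_1\varphi_2)$ and $\beta_0=\log(\varphi_1/\varphi_2)$. On functions from $\Sigma$, the Laplacians of $M$ and $P$ are
$$\Delta_M=\Delta_{h_0}+\langle d\psi_0,d\,\cdot\,\rangle_{h_0},\qquad\Delta_P=\Delta_{h_0}+2\langle d\psi_0,d\,\cdot\,\rangle_{h_0}.$$

\subsection{The reduced equations}
For a metric \eqref{eq:g}, let $K$ be the curvature of $h$, and write
$$\rho=f_1f_2,\qquad\psi=\log\rho,\qquad\beta=\log(f_1/f_2),\qquad A_i=f_i^{-1}\Hess_hf_i.$$
By the warped product formulas \cite[9.106]{Bes87}, $\Ric_g$ has no mixed terms, and
\begin{equation}\label{eq:ric}
\Ric_g|_{T\Sigma}=Kh-A_1-A_2,\qquad
\frac{\Ric_g(\partial_{\theta_i},\partial_{\theta_i})}{f_i^2}=-\frac{\Delta_hf_i}{f_i}-\frac{\langle df_1,df_2\rangle_h}{\rho}.
\end{equation}
We will solve the \emph{reduced equations}
\begin{equation}\label{eq:red}
\Delta_h\rho=-6\rho,\qquad\Div_h(\rho\,d\beta)=0,\qquad4K=|d\beta|_h^2-|d\psi|_h^2,
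\end{equation}
which are equivalent to
\begin{equation}\label{eq:red2}
\rho K=-\langle df_1,df_2\rangle_h,\qquad\Delta_hf_i=(K-3)f_i\quad(i=1,2).
\end{equation}
By \eqref{eq:ric}, they give every component of $\Ric_g=3g$ except the vanishing of the trace-free part of $A_1+A_2$.

\section{A fixed point setup for the reduced equations}\label{sect:setup}

In this section and the next, unlabeled norms and inner products refer to $h_0$. For $a\in[0,n]$, we write the unknowns as
$$\psi=\psi_0+s,\qquad\beta=\beta_0+q,\qquad h=e^{2u}h_0,\qquad u=w+a\log|z|.$$
Thus $f_i=e^{\sigma_i}\varphi_i$, where $\sigma_1=\frac12(s+q)$ and $\sigma_2=\frac12(s-q)$. The triple $(e^{2u_0}h_0,\varphi_1,\varphi_2)$ comes from the round $S^4$, so it solves \eqref{eq:red}. Subtracting its equations turns \eqref{eq:red}, away from $0$, into
\begin{align}
\Delta_Ps&=6e^{2u_0}-6|z|^{2a}e^{2w}-|ds|^2,\label{eq:s}\\
\Delta_Mq&=-\langle ds,dq\rangle-\langle d\beta_0,ds\rangle,\label{eq:q}\\
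\Delta_{h_0}w&=K_0-e^{2u_0}+\tfrac14(|ds|^2-|dq|^2)+\tfrac12\langle d\psi_0,ds\rangle-\tfrac12\langle d\beta_0,dq\rangle.\label{eq:w}
\end{align}
We add the boundary condition
\begin{equation}\label{eq:bc}
w=\sigma_i\quad\text{on }\Gamma_i,
\end{equation}
which says that $|df_i|_h=1$ on $\Gamma_i$.

\subsection{Linear estimates}
\begin{lem}\label{lem:lin}
Let $7\le p<\infty$.
\begin{enumerate}
\item If $v$ is a function on $\Sigma$ lying in $W^{2,p}(N)$, where $N=M$ or $P$, then
$$\|v\|_{C^{1,1-6/p}(S)}+\|\langle d\log\varphi_i,dv\rangle\|_{L^{p/7}(\Sigma)}\le C\|v\|_{W^{2,p}(N)}.$$
\item If $f\in L^p(\Sigma)$ and $\sigma$ is Lipschitz on $\partial\Sigma$, then $\Delta_{h_0}v=f$, $v|_{\partial\Sigma}=\sigma$ has a unique solution in $C^0(\Sigma)\cap W^{2,p}_{\rm loc}(\mathring\Sigma)$, and
$$\|v\|_{C^{1/2}(\Sigma)}+\sup\delta^{1/2}|dv|\le C(\|f\|_{L^p}+\|\sigma\|_{\rm Lip}).$$
\end{enumerate}
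\end{lem}
\begin{proof}
(1) The H\"older bound is Sobolev's inequality in dimension at most $6$. Since $v$ is even, $\langle d\varphi_i,dv\rangle$ vanishes on $\Gamma_i$. Hence $\langle d\log\varphi_i,dv\rangle=O(\varphi_i^{-6/p})$, which lies in $L^{p/7}(\Sigma)$.

(2) If $\sigma=0$, extend $f$ to $S$ by odd reflection and solve there, obtaining $v\in W^{2,p}(S)\subset C^1$. If $f=0$, note that $\sigma$ is $C^{1/2}$ as a function of $z$, and therefore so is its harmonic extension to the disk. The interior gradient estimate then bounds $\delta^{1/2}|dv|$.
\end{proof}

\subsection{The compact map}
Let $\cX$ be the Banach space of triples $(s,q,w)$ in $C^1(\Sigma)\x C^1(\Sigma)\x C^0(\Sigma)$ with $s,w$ symmetric and $q$ antisymmetric. Define $\cT_a(s,q,w)=(\hat s,\hat q,\hat w)$ by solving, in turn,
\begin{align*}
(\Delta_P-1)\hat s&=-s+6e^{2u_0}-6|z|^{2a}e^{2w}-|ds|^2&&\text{on }P,\\
(\Delta_M-1)\hat q&=-q-\langle ds,dq\rangle-\langle d\beta_0,d\hat s\rangle&&\text{on }M,\\
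\Delta_{h_0}\hat w&=K_0-e^{2u_0}+\tfrac14(|ds|^2-|dq|^2)+\tfrac12\langle d\psi_0,d\hat s\rangle-\tfrac12\langle d\beta_0,d\hat q\rangle&&\text{on }\Sigma,
\end{align*}
with $\hat w=\frac12(\hat s+\hat q)$ on $\Gamma_1$ and $\hat w=\frac12(\hat s-\hat q)$ on $\Gamma_2$.

By uniqueness, $\hat s$ and $\hat q$ are functions on $\Sigma$ with the required symmetries. In particular $\hat q$ vanishes at the vertices, so the boundary values of $\hat w$ are Lipschitz. The space $L^p(\Sigma)$ embeds in $L^p(M)$ and $L^p(P)$, so $L^p$ theory and Lemma \ref{lem:lin} give
\begin{equation}\label{eq:basic}
\hat s\in W^{2,p}(P),\quad\hat q\in W^{2,p}(M),\quad\hat w\in C^{1/2}(\Sigma)\cap W^{2,p}_{\rm loc}(\mathring\Sigma),\quad|d\hat w|\le C\delta^{-1/2}
\end{equation}
for every $p<\infty$.

For a fixed large $p$, the same estimates show that $\cT_a$ is the composition of two maps. The first is a smooth map into $L^p(\Sigma)^3$, given by the terms without hats. The second is a compact linear operator into $\cX$, independent of $a$. Since $a\mapsto|z|^{2a}$ is continuous from $[0,n]$ to $L^p$, both $\cT_a$ and its derivative $D\cT_a$ are continuous on $[0,n]\x\cX$. Moreover, $D\cT_a$ is compact and its values satisfy \eqref{eq:basic}.

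\begin{definition}
A \emph{solution with parameter $a$} is a fixed point of $\cT_a$.
\end{definition}

A solution satisfies \eqref{eq:s}--\eqref{eq:bc} and has the regularity \eqref{eq:basic}. The triple $(0,0,u_0-n\log|z|)$ is a solution with parameter $n$.

\subsection{Behavior at the center}
The next lemma is all the local analysis that the cone point requires.

\begin{lem}\label{lem:center}
Let $k$ be an integer and $0\le a<k-1$. Suppose that near $0$ the function $f$ lies in $W^{2,p}$ for some $p>2$, is invariant under rotation by $2\pi/k$, and satisfies $|\Delta_{h_0} f|\le C(|df|+|z|^{2a})$. Then $|df|=O(|z|^{a+\epsilon})$ for some $\epsilon>0$.
\end{lem}
\begin{proof}
Suppose $f_z=O(|z|^\gamma)$ for some $\gamma\in[0,a]$, as is the case for $\gamma=0$. Choose a non-integer $\tau\in(\gamma-\frac12,\gamma)$, so that $f_{z\bar z}=O(|z|^\tau)$, and let $l=\lceil\tau+1\rceil$. The integral over a small disk
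$$R(z)=\frac1\pi\int\Big(\frac z\zeta\Big)^l\,\frac{f_{z\bar z}(\zeta)}{z-\zeta}\,dA(\zeta)$$
is $O(|z|^{\tau+1})$ by scaling, and $f_z-R$ is holomorphic. Since $zf_z$ is invariant under rotation by $2\pi/k$, the function $f_z-R$ has no Taylor terms of degree less than $\min\{\tau+1,k-1\}$. So $\gamma$ can be replaced by $\min\{\gamma+\frac12,k-1\}$. After finitely many steps it exceeds $a$.
\end{proof}

For a solution we have $\Delta_{h_0}\psi=-|d\psi|^2-6e^{2u}$ and $\Delta_{h_0}\beta=-\langle d\psi,d\beta\rangle$. The lemma applies to $\psi$ with $k=2n+2$, and to $\beta$ with $k=n+1$ if $a<n$. Hence, as $z\to0$,
\begin{equation}\label{eq:center}
|d\psi|_h=O(|z|^\epsilon),\qquad\text{and}\qquad|d\beta|_h=O(|z|^\epsilon)\ \text{ if }a<n.
\end{equation}

\section{Regularity and the Einstein condition}\label{sect:reg}

Let $M^*$ be the complement in $M$ of the torus over $z=0$.

\begin{prop}\label{prop:einstein}
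For a solution with parameter $a\in[0,n]$, the functions $s,q,u$ are smooth on $S$ away from the four centers, and \eqref{eq:g} defines a smooth metric on $M^*$ with $\Ric_g=3g$. If $a=0$, then $g$ is smooth on all of $M$.
\end{prop}

\begin{proof}
\emph{Step 1: initial regularity.} Interior Schauder estimates show that $s,q,w$ are smooth on $\mathring\Sigma\setminus\{0\}$, and also at $0$ if $a=0$. We now work near $\partial\Sigma$, where $u$ and $w$ differ by a function that is smooth on $\Sigma$ and vanishes on $\partial\Sigma$. Dividing an odd function by $\varphi_i$ costs one derivative, so
\begin{equation}\label{eq:hardy}
v\in C^{k+2,1/2}(S)\text{ even}\quad\Longrightarrow\quad\langle d\log\varphi_i,dv\rangle\in C^{k,1/2}(S).
\end{equation}
Schauder estimates for \eqref{eq:s} on $P$, and then for \eqref{eq:q} on $M$, give $s,q\in C^{2,1/2}(S)$. By \eqref{eq:w} and \eqref{eq:bc}, $u$ is therefore $C^{2,1/2}$ up to the open edges. At distance $r$ from a vertex $z_j$ we have $u-u(z_j)=O(r^{1/2})$, so the same boundary estimates, rescaled by $r$, give $|du|=O(r^{-1/2})$.

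\emph{Step 2: the Einstein equation.} In a holomorphic coordinate $\zeta$ with $h=e^{2U}|d\zeta|^2$, the $(2,0)$-part of $\rho(A_1+A_2)$ is the quadratic differential
$$\big(\rho_{\zeta\zeta}-2f_{1,\zeta}f_{2,\zeta}-2U_\zeta\rho_\zeta\big)\,d\zeta^2.$$
By \eqref{eq:red}, \eqref{eq:red2} and $U_{\zeta\bar\zeta}=-\frac14Ke^{2U}$, the $\bar\zeta$-derivatives of its three terms are $e^{2U}$ times
$$-\tfrac32\rho_\zeta-3U_\zeta\rho,\qquad-\tfrac12(K-3)\rho_\zeta,\qquad\tfrac12K\rho_\zeta+3U_\zeta\rho.$$
These sum to zero. So the differential is $Q(z)\,dz^2$ with $Q$ holomorphic on $0<|z|<1$. By \eqref{eq:basic} and \eqref{eq:center}, $Q$ is square integrable near $0$, hence holomorphic there too.

On an open edge of $\Gamma_1$, the tensor $\rho(A_1+A_2)$ equals $f_2\Hess_hf_1$. Its tangential-normal component vanishes, because $\nabla^hf_1$ is the unit normal along the edge by \eqref{eq:bc}. The same holds on $\Gamma_2$. Thus $z^2Q$ is real on the open edges, and Schwarz reflection extends it holomorphically to the Riemann sphere minus the vertices.

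At distance $r$ from a vertex $z_j$, both $f_i$ and $|d\rho|$ are $O(r)$. By Step 1, the differential has $h_0$-norm $O(r^{1/2})$ there. Since $|dz|$ is comparable to $r$, this means $Q=O(r^{-3/2})=O(|z-z_j|^{-3/4})$, and the singularity is removable. So $z^2Q$ is constant, and it vanishes at $0$. We conclude that $Q=0$, that is,
\begin{equation}\label{eq:hess}
A_1+A_2=(K-3)h,
\end{equation}
and $\Ric_g=3g$ over $\mathring\Sigma\setminus\{0\}$.

\emph{Step 3: smoothness.} Multiplying \eqref{eq:hess} by $\rho$ shows that $\Hess_hf_i=0$ on the open edges of $\Gamma_i$. The edges are therefore geodesic for $h$, as they are for $h_0$, so the normal derivative of $u$ vanishes on them. Hence the even extension of $u$ solves \eqref{eq:w} on $S$ across the edges. Being bounded, it also does so across the vertices. Now \eqref{eq:hardy} and Schauder estimates, applied in turn to \eqref{eq:s}, \eqref{eq:q} and \eqref{eq:w}, show that $s,q,u$ are smooth. Finally,
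$$g=e^{2u}g_0+\sum_{i=1}^2\frac{e^{2\sigma_i}-e^{2u}}{\varphi_i^2}\,(\varphi_i^2d\theta_i)^2.$$
The one-forms $\varphi_i^2d\theta_i$ are smooth on $M$, being $g_0$-dual to Killing fields. The quotients are smooth because their numerators are even and vanish on $\Gamma_i$. So $g$ is smooth, and it equals $e^{2u}g_0$ in the directions normal to the collapsed spheres.
\end{proof}

\section{Openness}\label{sect:open}

Fix a solution with parameter $a\in[0,n]$. In this section, norms and operators on $\Sigma$ refer to $h$. We put $d\nu=\rho\,dA_h$ and $L=\Delta+\langle d\psi,d\,\cdot\,\rangle$, which is $\Delta_g$ on functions from $\Sigma$.

\subsection{An eigenvalue bound}
We first adapt the Lichnerowicz--Obata argument.

\begin{lem}\label{lem:lich}
There is $\mu>4$ such that $\int|d\eta|^2d\nu\ge\mu\int\eta^2d\nu$ for all symmetric functions $\eta$ on $\Sigma$ with $\eta\in W^{1,2}(M)$ and $\int\eta\,d\nu=0$.
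\end{lem}
\begin{proof}
By Rellich's theorem, the best constant $\mu$ is positive and is attained by some $\eta\neq0$. This function solves $\Div_{g_0}(e^sd\eta)=-\mu e^{s+2u}\eta$ on $M$. So it lies in every $W^{2,p}(M)$, and it is smooth on $M^*$, where $\Delta_g\eta=-\mu\eta$. Lemma \ref{lem:center} with $k=2n+2$ shows that $|d\eta|\to0$ at the center. Thus $H=|d\eta|^2+\frac\mu4\eta^2$ is continuous on $M$. On $M^*$, Bochner's formula gives
$$\tfrac12\Delta_gH=\big|\Hess_g\eta+\tfrac\mu4\eta g\big|_g^2+\tfrac34(4-\mu)|d\eta|^2.$$

Suppose $\mu\le4$. Then $H$ is subharmonic on $M^*$, so $\int\chi^2|dH|^2d\nu\le4\int H^2|d\chi|^2d\nu$ for every cutoff $\chi$ vanishing near $z=0$. Logarithmic cutoffs make the right side tend to zero. Hence $H$ is constant and $\Hess_g\eta=-\frac\mu4\eta g$. Tracing over the torus directions gives $\langle d\psi,d\eta\rangle=-\frac\mu2\eta$, so $\eta(0)=0$ by \eqref{eq:center}. Then $H\equiv0$, a contradiction.
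\end{proof}

\subsection{The linearized equations}
\begin{prop}\label{prop:open}
The set of $a\in[0,n]$ for which a solution exists is open in $[0,n]$.
\end{prop}
\begin{proof}
By the implicit function theorem and the Fredholm alternative, it suffices to show that $I-D\cT_a$ is injective at our solution. Let $(\eta,\xi,v)$ lie in its kernel. This triple has the regularity \eqref{eq:basic}. It solves the linearization of \eqref{eq:red} and \eqref{eq:bc}, with $\eta,\xi,v$ the variations of $\psi,\beta,u$:
$$\Delta(\rho\eta)=-6\rho(\eta+2v),\qquad L\xi=-\langle d\eta,d\beta\rangle,\qquad\Delta v=\tfrac12\langle d\psi,d\eta\rangle-\tfrac12\langle d\beta,d\xi\rangle.$$
Put $y=v-\frac12\eta$, so that $y=\frac12\xi$ on $\Gamma_1$ and $y=-\frac12\xi$ on $\Gamma_2$. The first equation becomes $\Delta(\rho\eta)=-12\rho(\eta+y)$, or equivalently $\langle d\psi,d\eta\rangle=-L\eta-6\eta-12y$. With this, the third becomes
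$$\Delta y+\tfrac32L\eta+\tfrac12\langle d\beta,d\xi\rangle=-6\eta-12y.$$
For $\omega=1$ and $\omega=\eta$, consider the one-form
$$Z_\omega=\rho\,\omega\,\big(dy+\tfrac32d\eta+\tfrac12\xi\,d\beta\big)-y\,d(\rho\omega).$$
Using the last equation and $\Div(\rho\,d\beta)=0$, we find
$$\Div Z_\omega=-\rho\omega(6\eta+12y)-y\Delta(\rho\omega)+\rho\,\langle d\omega,\tfrac32d\eta+\tfrac12\xi\,d\beta\rangle,$$
and therefore
\begin{align*}
\Div Z_1&=-6\rho(\eta+y),\\
\Div\big(Z_\eta+\tfrac12\rho\,\xi\,d\xi\big)&=\rho\big(\tfrac32|d\eta|^2+\tfrac12|d\xi|^2+12y^2-6\eta^2\big).
\end{align*}
Both one-forms are continuous on $\Sigma$ and vanish on $\partial\Sigma$. Indeed, $\rho\,dy\to0$ at $\partial\Sigma$ by \eqref{eq:basic}, while $\rho\,d\beta=f_2df_1-f_1df_2$ equals $d\rho$ on $\Gamma_1$ and $-d\rho$ on $\Gamma_2$. They are also locally $W^{1,p}$ in $\mathring\Sigma$, and $\Div(\cdot)\,dA$ is conformally invariant. So both right sides integrate to zero.

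Let $\bar\eta$ be the $\nu$-average of $\eta$. By the first identity, $y$ has average $-\bar\eta$, so $\int y^2d\nu\ge\bar\eta^2\nu(\Sigma)$. The second identity and Lemma \ref{lem:lich} now give
$$0\ge\big(\tfrac32\mu-6\big)\int(\eta-\bar\eta)^2d\nu+6\bar\eta^2\nu(\Sigma)+\tfrac12\int|d\xi|^2d\nu.$$
Thus $\eta=0$, and $\xi$ is constant, hence zero by antisymmetry. The second identity then forces $y=0$.
\end{proof}

\section{A priori estimates}\label{sect:est}

Fix a solution with parameter $a\in[0,n)$. Constants $c,C>0$ depend only on $n$ and $h_0$. In \S\ref{sect:K} and \S\ref{sect:rho}, norms and operators refer to $h$.

\subsection{The curvature of the base}\label{sect:K}
\begin{lem}\label{lem:K}
We have $K\le1$.
\end{lem}
\begin{proof}
By Proposition \ref{prop:einstein}, \eqref{eq:red} and \eqref{eq:center}, $K$ is continuous on $\Sigma$ with $K(0)=0$. Bochner's formula and \eqref{eq:red2} give
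$$-\Delta(\rho K)=\Delta\langle df_1,df_2\rangle=2\rho\langle A_1,A_2\rangle+\langle dK,d\rho\rangle-(4K-6)\rho K.$$
Expand the left side using $\Delta\rho=-6\rho$. By \eqref{eq:hess}, we have $2\langle A_1,A_2\rangle\le\frac12|A_1+A_2|^2=(K-3)^2$, so
$$\Delta K+3\langle d\psi,dK\rangle=4K^2-2\langle A_1,A_2\rangle\ge3(K-1)(K+3).$$
Also $\Delta\psi+3|d\psi|^2=2|d\psi|^2-6\ge-6$.

For $\epsilon>0$, the function $K+\epsilon\psi$ tends to $-\infty$ at $\partial\Sigma$, so it has an interior maximum. At that point either $z=0$ or $3(K-1)(K+3)\le6\epsilon$, and in both cases $K\le1+\epsilon$ there. Hence $K+\epsilon\psi\le1+\epsilon+\epsilon\max\psi$ everywhere. Let $\epsilon\to0$.
\end{proof}

\subsection{Three properties of the orbit area}\label{sect:rho}
Put $\bar\rho=\rho/\rho(0)$. Since $\Hess\psi=A_1+A_2-\frac12(d\psi^2+d\beta^2)$, equation \eqref{eq:hess} gives
\begin{equation}\label{eq:concave}
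\Hess\psi+\tfrac12d\psi^2\le(K-3)h.
\end{equation}

\begin{lem}\label{lem:mono}
Every $x\in\mathring\Sigma\setminus\{0\}$ is joined to $0$ by a path along which $\rho\geq\rho(x)$. Moreover, $d\rho(x)\neq0$, $\bar\rho(x)<1$, and $1+\frac14|d\psi|^2\ge1/\bar\rho$ at $x$.
\end{lem}
\begin{proof}
Take a shortest path in $(S,h)$ from the set of four centers to $x$, and fold it into $\Sigma$. It is still shortest, so it is a smooth geodesic after its initial point $0$. It stays in $\mathring\Sigma$, because a geodesic of $S$ lying in $\Sigma$ can neither pass through a vertex nor touch an edge without running along it.

Let $\phi(t)$ be the value of $\sqrt\rho$ along this geodesic. By \eqref{eq:concave} and Lemma \ref{lem:K}, we have $\phi''\le-\phi<0$, and $\phi'(0)=0$ by \eqref{eq:center}. So $\phi'<0$ for $t>0$, and
$$(\phi^2+\phi'^2)'=2\phi'(\phi+\phi'')\ge0.$$
Hence $\rho+|d\sqrt\rho|^2\ge\rho(0)$ at $x$, which is the last claim.
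\end{proof}

\begin{lem}\label{lem:hardy}
For every Lipschitz function $\chi$ with compact support in $\mathring\Sigma$,
$$\int\frac{\chi^2}{\bar\rho}\,dA_h\le\int|d\chi|^2dA_h.$$
\end{lem}
\begin{proof}
By \eqref{eq:red} and Lemma \ref{lem:mono},
$$-\Delta\sqrt\rho=\big(3+\tfrac14|d\psi|^2\big)\sqrt\rho\ge\sqrt\rho/\bar\rho.$$
Multiply by $\chi^2/\sqrt\rho$, integrate by parts, and use $\langle d\sqrt\rho,d(\chi^2/\sqrt\rho)\rangle\le|d\chi|^2$.
\end{proof}

\begin{lem}\label{lem:modulus}
For $\frac12<|z|<1$ we have $\displaystyle\bar\rho(z)^2\log\frac{|z|}{1-|z|}\le8\pi^2(n+1)$.
\end{lem}
\begin{proof}
We first bound the Dirichlet energy. Let $0<t<\rho(0)$. By Lemma \ref{lem:mono}, $\Omega_t=\{\rho>t\}$ is a connected planar domain with smooth boundary, so its Euler characteristic is at most $1$. The Gauss--Bonnet formula with one cone point gives
$$\int_{\Omega_t}K\,dA_h+\int_{\partial\Omega_t}\kappa\le2\pi(1+a).$$
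If $\tau$ is the unit tangent of $\partial\Omega_t$, then by \eqref{eq:concave} its geodesic curvature $\kappa$ satisfies
$$\kappa|d\rho|=-\rho\Hess\psi(\tau,\tau)\ge(3-K)\rho.$$
Integrate over $t$ and use the coarea formula. The terms containing $K$ cancel, leaving $3\int\rho\,dA_h\le2\pi(1+a)\rho(0)$. Consequently
$$\int_\Sigma|d\bar\rho|^2dA_h=6\int_\Sigma\bar\rho^2dA_h\le6\int_\Sigma\bar\rho\,dA_h\le4\pi(n+1).$$

The rest is the Courant--Lebesgue argument, carried out in the Euclidean metric of the disk. For $1-|z|<R<|z|$, the circle of radius $R$ about $z$ meets both $\partial\Sigma$ and the path from Lemma \ref{lem:mono}. So $\bar\rho$ oscillates by at least $\bar\rho(z)$ on the arc $C_R$ of this circle lying in $\Sigma$, and
$$\bar\rho(z)^2\le2\pi R\int_{C_R}|d\bar\rho|^2.$$
Divide by $R$, integrate in $R$, and use the conformal invariance of the energy.
\end{proof}

\subsection{The upper bound for the conformal factor}
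\begin{prop}\label{prop:u}
We have $u\le C$.
\end{prop}
\begin{proof}
Let $x\in\Sigma$ be a maximum point of $e^u$, and put $r=e^{-u(x)}$. We must bound $r$ from below, so we may assume that it is small. Balls will be taken with respect to $h_0$.

\emph{Step 1: area concentrates at scale $r$.} On $S$, the distribution $\Delta_{h_0}u$ equals $K_0-Ke^{2u}$ plus point masses $2\pi a\ge0$ at the centers. By Lemma \ref{lem:K}, $\Delta_{h_0}u\ge-2r^{-2}$. The mean value inequality, in isothermal coordinates, shows that the nonnegative function $u(x)-u$ has average at most $C$ on $B_r(x)\subset S$. By Jensen's inequality and the reflection symmetry,
$$\Area_h(B_r(x)\cap\Sigma)\ge c.$$
Since $e^{2u}\le r^{-2}$, the part of this set where $\delta<\epsilon r$ has $h$-area at most $C\epsilon$. We can therefore fix $\epsilon>0$, depending only on $n$ and $h_0$, such that
$$E=B_r(x)\cap\Sigma\cap\{\delta\ge\epsilon r\}$$
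has $h$-area at least $c/2$. By Lemma \ref{lem:hardy}, every Lipschitz $\chi$ with compact support in $\mathring\Sigma$ and $\chi=1$ on $E$ satisfies
\begin{equation}\label{eq:cap}
\frac c2\le\Big(\sup_E\bar\rho\Big)\int|d\chi|_{h_0}^2dA_{h_0}.
\end{equation}

\emph{Step 2: $x$ is close to the boundary.} If $\delta(x)>4r$, take for $\chi$ the logarithmic cutoff between $B_r(x)$ and $B_{\delta(x)/2}(x)$. Its energy is at most $C/\log(\delta(x)/2r)$. Since $\bar\rho\le1$, \eqref{eq:cap} gives $\delta(x)\le Cr$. So in every case $1-|z|\le Cr$ on $E$.

\emph{Step 3: conclusion.} Now take $\chi$ supported in $B_{2r}(x)\cap\Sigma\cap\{\delta\ge\epsilon r/2\}$, with $|d\chi|_{h_0}\le C/r$. Its energy is at most $C$, so \eqref{eq:cap} bounds $\sup_E\bar\rho$ from below by a positive constant. On the other hand, Step 2 and Lemma \ref{lem:modulus} give $\sup_E\bar\rho^2\le C/\log(1/r)$. Hence $r$ is bounded from below.
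\end{proof}

\section{Closedness and the proof of Theorem \ref{thm:main}}\label{sect:closed}

\begin{prop}\label{prop:closed}
The solutions with parameters $a\in[0,n)$ lie in a compact subset of $\cX$.
\end{prop}
\begin{proof}
All bounds below are uniform in the solution and hold for every $p<\infty$. Equation \eqref{eq:s} can be written as
\begin{equation}\label{eq:es}
\Delta_Pe^s=6(e^{2u_0}-e^{2u})\,e^s.
\end{equation}
By Proposition \ref{prop:u}, this is a linear equation for the positive function $e^s$ with a uniformly bounded potential. Harnack's inequality and the $L^p$ estimates on $P$ bound $s-s(0)$ in $W^{2,p}(P)$.

Next, \eqref{eq:q} reads
$$e^{-s}\Div_{g_0}(e^sdq)=-\langle d\beta_0,ds\rangle_{h_0},$$
and the right side is bounded in $L^p$ by Lemma \ref{lem:lin}(1). Being antisymmetric, $q$ has mean zero on $M$. Testing with $e^{s-s(0)}q$ and using Poincar\'e's inequality bounds $q$ in $W^{1,2}(M)$. The $L^p$ estimates then bound it in $W^{2,p}(M)$.

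By Lemma \ref{lem:lin}, applied to \eqref{eq:w} and \eqref{eq:bc}, the function $w-\frac12s(0)$ is bounded in $C^{1/2}(\Sigma)$. It remains to bound $s(0)$. Integrating \eqref{eq:es} gives
$$e^{s(0)}\int_P|z|^{2a}e^{2w-s(0)}e^{s-s(0)}=\int_Pe^{2u_0}e^{s-s(0)}.$$
Since $|z|^{2n}\le|z|^{2a}\le1$, both integrals are bounded above and away from zero. So $s(0)$ is bounded, and the Arzel\`a--Ascoli theorem completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
The set of $a\in[0,n]$ for which a solution exists contains $n$. It is open by Proposition \ref{prop:open}, and closed by Proposition \ref{prop:closed} and the continuity of $\cT$. Hence it contains $0$. By Proposition \ref{prop:einstein}, a solution with parameter $0$ defines a smooth metric with $\Ric_g=3g$ on $M$, which is diffeomorphic to $\#n(S^2\x S^2)$ by Lemma \ref{lem:top}.
\end{proof}

\end{document}
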